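\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pause}{\begin{center}$\star\ \star$\end{center}}

\title{Degenerations of quadrics and Mori fibrations of submaximal length.}
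\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Höring and Novelli showed that an equidimensional Mori fibration of relative dimension $d$ and length $d+1$ on a smooth variety is a projective bundle. We settle the next case: if the length is $d$, then the base is smooth and the fibration is a quadric bundle. No line bundle of degree one on the lines is assumed, and in general there is none. The main step is a theorem on degenerations of quadrics with an arbitrary normal total space: if no contracted rational curve has smaller degree than a line, then every generically reduced fibre of the expected dimension is a quadric. Without any assumption on the dimension of the fibres, such a fibration is dominated by a birational quadric bundle.
\end{abstract}

\section{Introduction}

We work over $\C$. On a Fano manifold of dimension $d$, the least anticanonical degree of a rational curve is at most $d+1$. The two largest values determine the manifold:

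\begin{theorem}[\cite{CMSB}, \cite{Ke}, \cite{Mi}, \cite{DH}]
\label{thm:absolute}
Let $F$ be a Fano manifold of dimension $d$ such that $-K_F\cdot\Gamma\geq d$ for all rational curves $\Gamma\subset F$. Then $F$ is a projective space or a smooth quadric.
\end{theorem}

One would like to have such a statement for all the fibres of a Mori fibre space, including the singular ones. The relevant invariant is the following.

\begin{definition}[Length]
Let $f:X\to Y$ be an elementary Mori contraction of a smooth projective variety. Its length $l(f)$ is the least value of $-K_X\cdot\Gamma$, where $\Gamma$ runs over the rational curves contracted by $f$.
\end{definition}

Suppose that $f$ is of fibre type and put $d=\dim X-\dim Y$, so that $l(f)\leq d+1$. The classical structure theorems require an $f$-ample line bundle $H$ with $K_X+l(f)H$ trivial on the fibres. If $H$ exists and $f$ is equidimensional, then $f$ is a projective bundle for $l(f)=d+1$, by Fujita \cite{Fu}, and a quadric bundle for $l(f)=d$, by Andreatta, Ballico and Wiśniewski \cite{ABW}. The case $d=1$ is due to Ando \cite{An}.

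In general, a Brauer class obstructs the existence of $H$. In the case of maximal length $l(f)=d+1$, Höring and Novelli \cite{HN} removed this hypothesis, and they constructed a birational projective bundle when $f$ is not equidimensional. Their proof applies the theorem of \cite{CMSB}, which holds for normal varieties, to the components of the special fibres. The characterization of quadrics in Theorem \ref{thm:absolute} is a statement about manifolds, so it cannot be used in this way. For the next value of the length, called submaximal, divisorial contractions were studied by Dewer \cite{De}. In the case where quadrics occur there, the exceptional divisor provides the line bundle $H$.

In this paper we treat the contractions of fibre type of submaximal length $l(f)=d$. Most of the argument does not use the smoothness of $X$.

\vspace{.2cm}
\noindent
\textbf{Terminology.} A \emph{quadric} is any hypersurface of degree two in $\bbP^{d+1}$. A reduced quadric is either integral, and then normal, or a union of two distinct hyperplanes. A morphism is a \emph{quadric bundle} if, locally for the étale topology on the base, it is a flat family of quadrics in $\bbP^{d+1}$. It is a \emph{$\bbP^d$-bundle} if it is étale locally a product with $\bbP^d$.

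\vspace{.2cm}
\noindent
\textbf{Notation.} For a surjective projective morphism $f:X\to Y$ of relative dimension $d$ between normal varieties, $Y_\eq\subset Y$ is the open set over which the fibres have dimension $d$, and $X_\eq=f^{-1}(Y_\eq)$. For $y\in Y_\eq$, we write $[X_y]$ for the cycle-theoretic fibre, that is, the limit of the general fibres. Numerical equivalence is denoted by $\equiv$.

\subsection{Setup and statement of the main results}

\begin{theorem}
\label{thm:main}
Let $f:X\to Y$ be an elementary Mori contraction of fibre type of a smooth projective variety, with $l(f)\geq d=\dim X-\dim Y$.
\begin{enumerate}
\item[$\bullet$] The variety $Y_\eq$ is smooth, and $X_\eq\to Y_\eq$ is a $\bbP^d$-bundle or a quadric bundle.
\item[$\bullet$] There is a commutative diagram
\begin{center}
\begin{tikzcd}
X' \arrow[rr] \arrow[d,"f'",swap] & & X \arrow[d,"f"] \\
Y' \arrow[rr] & & Y
\end{tikzcd}
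\end{center}
in which the horizontal arrows are projective birational morphisms, $Y'$ is smooth, $X'$ is normal, and $f'$ is a $\bbP^d$-bundle or a quadric bundle.
\end{enumerate}
\end{theorem}

We deduce this from a result on singular varieties, in which the canonical divisor plays no role.

\begin{setup}
\label{setup}
Let $f:X\to Y$ be a surjective projective morphism between normal quasi-projective varieties, of relative dimension $d\geq1$, and let $L$ be an $f$-ample $\mathbf Q$-Cartier $\mathbf Q$-divisor. We assume one of the following.
\begin{enumerate}
\item[\textup{(P)}] The geometric generic fibre is $\bbP^d$, with $L\equiv\cO(1)$ on it, and $L\cdot\Gamma>\frac12$ for every contracted rational curve $\Gamma$.
\item[\textup{(Q)}] The geometric generic fibre is an integral quadric, with $L\equiv\cO(1)$ on it, and $L\cdot\Gamma\geq1$ for every contracted rational curve $\Gamma$.
\end{enumerate}
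\end{setup}

\begin{theorem}
\label{thm:normal}
In case \textup{(Q)} of Setup \ref{setup}, the following statements hold.
\begin{enumerate}
\item[$(i)$] For $y\in Y_\eq$, the cycle $[X_y]$ has one of the forms $F$, $F_1+F_2$ or $2F_1$, where $F$ is normalized by an integral quadric and each $F_i$ is normalized by $\bbP^d$.
\item[$(ii)$] Over the open subset of $Y_\eq$ where the cycle $[X_y]$ is reduced, $f$ is a quadric bundle.
\item[$(iii)$] There is a projective birational morphism $Y'\to Y$, with $Y'$ smooth, such that the normalization $X'$ of the main component of $X\times_YY'$ is a quadric bundle over $Y'$.
\end{enumerate}
In case \textup{(P)}, the morphism $X_\eq\to Y_\eq$ is a $\bbP^d$-bundle, and $(iii)$ holds with a $\bbP^d$-bundle.
\end{theorem}

Case (P) is essentially \cite[Proposition 3.1]{HN}. We include it because we need the bound $\frac12$, and it requires no extra work.

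The two main steps are in \S3. Proposition \ref{prop:dvr} identifies the reduced limit of a one-parameter family of quadrics. Its proof degenerates the conic through three general points, which can break into at most two pieces. Proposition \ref{prop:image} describes the finite images of this limit, and so bounds the multiplicities of the fibres of $f$. The theorems are proved in \S4. The examples of \S5 show that $H$ need not exist, and that $(ii)$ can fail at a double fibre when $X$ is singular. We do not classify the fibres of dimension larger than $d$.

\section{Prerequisites}

We use the conventions of \cite{Kol} for families of cycles and of rational curves. A specialization of a connected $1$-cycle with rational components is again of this kind \cite[\S II.2]{Kol}. Since $Y$ is normal, the cycles $[X_y]$, for $y\in Y_\eq$, are well defined and give a morphism from $Y_\eq$ to a Chow variety \cite[\S I.3]{Kol}. In particular, the set where $[X_y]$ is reduced is open.

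\begin{theorem}[\cite{CMSB}, Theorem 0.1]
\label{thm:CMSB}
Let $F$ be a normal projective variety of dimension $d$, and let $\mathcal H$ be an irreducible component of $\mathrm{RatCurves}^n(F)$ which is proper. If two general points of $F$ lie on a member of $\mathcal H$, then $F\simeq\bbP^d$ and $\mathcal H$ is the family of lines.
\end{theorem}

\begin{corollary}
\label{cor:CMSB}
Let $F$ be a normal projective variety of dimension $d$, and let $L$ be an ample $\mathbf Q$-divisor with $L\cdot\Gamma>\frac12$ for every rational curve $\Gamma$. The set $\Sigma\subset F\times F$ of pairs lying on a rational curve of $L$-degree one is closed. If $\Sigma=F\times F$, then $F\simeq\bbP^d$ and $L\equiv\cO(1)$.
\end{corollary}

\begin{proof}
An effective cycle of degree one with rational components is integral. Hence the rational curves of degree one form finitely many components of $\mathrm{RatCurves}^n(F)$, all of them proper. This proves the first assertion. If $\Sigma=F\times F$, Theorem \ref{thm:CMSB} applies to one of these components.
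\end{proof}

\begin{lemma}[Bend-and-break with three points]
\label{lem:bb}
Let $F$ be a normal projective variety of dimension $d$, and let $h:\bbP^1\to F_{\mathrm{reg}}$ be birational onto its image, with $\deg h^*(-K_F)\geq2d+1$. Given three distinct points of the image, the cycle $h_*\bbP^1$ degenerates to a nonintegral cycle with rational components which contains them.
\end{lemma}

\begin{proof}
Write the points as $h(p_1),h(p_2),h(p_3)$. By \cite[II.1.7]{Kol}, the space of morphisms which agree with $h$ at the $p_i$ has dimension at least $\deg h^*(-K_F)-2d\geq1$ at $h$. Only finitely many of them are birational onto a given curve. We thus obtain a complete curve in the Chow variety whose members contain the three points. By Mori's bend-and-break lemma \cite[\S II.5]{Kol}, one of its members is not integral.
\end{proof}

\pause

We take limits in the stack of Alexeev and Knutson, because the schemes that it parametrizes are reduced.

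\begin{definition}[Branchvariety]
A family of \emph{branchvarieties} of $\bbP^N$ over a scheme $S$ is a flat projective morphism $\cZ\to S$ with geometrically reduced fibres, together with a finite $S$-morphism $\cZ\to\bbP^N\times S$.
\end{definition}

\begin{theorem}[\cite{AK}]
\label{thm:AK}
Over $\C$, the branchvarieties of $\bbP^N$ form a Deligne--Mumford stack $\mathfrak B$ whose connected components are proper.
\end{theorem}

The next result is needed only for the double fibres of a smooth variety.

\begin{theorem}[\cite{AW}, Theorem 5.1]
\label{thm:AW}
Let $f:X\to Y$ be a surjective projective morphism with connected fibres from a smooth variety to a normal variety. Let $H$ be an $f$-ample line bundle such that $K_X+rH$ is a pullback from $Y$, for some integer $r>0$. Then $f^*f_*H\to H$ is surjective along every fibre of dimension less than $r+1$.
\end{theorem}

Finally, a reduced quadric $Q$ satisfies $H^i(Q,\cO_Q)=H^i(Q,\cO_Q(1))=0$ for $i>0$, and numerically equivalent line bundles on $Q$ are isomorphic. So in a flat projective family with fibre $Q$, the line bundle $\cO_Q(1)$ and its sections extend over an étale neighbourhood of the point of the base. It follows that a flat projective morphism whose fibres are reduced quadrics is a quadric bundle. The same argument applies to $\bbP^d$.

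\section{The limits of a family of quadrics}

We begin with families over a discrete valuation ring. The first proposition holds in any characteristic.

\begin{proposition}
\label{prop:dvr}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field. Let $\cZ$ be a flat projective $R$-scheme with reduced special fibre $Z_0$, and let $L$ be an ample $\mathbf Q$-line bundle on $\cZ$.
\begin{enumerate}
\item[$(a)$] Assume that the generic fibre is $\bbP^d_K$, with $L\equiv\cO(1)$, and that $L\cdot\Gamma>\frac12$ for every rational curve $\Gamma\subset Z_0$. Then $Z_0\simeq\bbP^d$.
\item[$(b)$] Assume that the generic fibre is a geometrically integral quadric in $\bbP^{d+1}_K$, with $L\equiv\cO(1)$, and that $L\cdot\Gamma\geq1$ for every rational curve $\Gamma\subset Z_0$. Then $Z_0$ is a quadric.
\end{enumerate}
In both cases $L\equiv\cO(1)$ on $Z_0$.
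\end{proposition}

\begin{proof}
The scheme $\cZ$ is normal, since its generic fibre $Z_K$ is normal and $Z_0$ is reduced. Let $t$ be a uniformizer and let $Z_1,\dots,Z_m$ be the components of $Z_0$. Then $L$ is $\mathbf Q$-linearly equivalent to a divisor
$$
D=\overline H+\sum c_iZ_i,\qquad c_i\in\mathbf Q,
$$
where $\overline H$ is the closure of a hyperplane section of $Z_K$. Adjoining a root of $t$ to $R$ does not change $Z_0$, so we may assume that the $c_i$ are integers. Thus $D$ is an ample $\mathbf Q$-Cartier Weil divisor. We fix $r>0$ such that $rD$ is Cartier.

\vspace{.2cm}
\noindent
\emph{Step 1: the linear system of $D$.} The module $\cA_j=H^0(\cZ,\cO(jD))$ is a lattice in $H^0(Z_K,\cO(j))$. Since $\operatorname{div}(t)=\sum Z_i$, a section belongs to $t\cA_j$ if and only if it vanishes along every $Z_i$. Put $V=\cA_1/t\cA_1$, and let $V_i\subset V$ be the subspace of sections vanishing along $Z_i$. Then
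\begin{equation}
\label{eq:Vi}
V_1\cap\dots\cap V_m=0.
\end{equation}
The space $V$ has dimension $d+1$ in case $(a)$ and $d+2$ in case $(b)$. It defines a rational map $\varphi$ from $Z_0$ to $\bbP^d$ or $\bbP^{d+1}$. Let $W_i$ be the closure of $\varphi(Z_i)$, which is empty if $V_i=V$. The linear forms vanishing on $W_i$ are the elements of $V_i$.

We will use the following estimate. Let $U\subset V$ be a subspace, with base locus $B_U\subset Z_0$ and associated rational map $\varphi_U$. Let $\Gamma\subset Z_0$ be an integral curve not contained in $B_U$. On the normalization of $\Gamma$ we have
\begin{equation}
\label{eq:degree}
\deg\varphi_U^*\cO(1)\leq L\cdot\Gamma,\qquad\text{with strict inequality if }\Gamma\cap B_U\neq\emptyset.
\end{equation}
Indeed, the $r$-th powers of the elements of a basis of $U$ are sections of the line bundle $\cO(rD)|_{Z_0}$, and $B_U$ is their common zero locus. On the normalization of $\Gamma$ they generate a subsheaf isomorphic to $\varphi_U^*\cO(r)$. This subsheaf is proper if $\Gamma$ meets $B_U$.

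\vspace{.2cm}
\noindent
\emph{Step 2: reduction to a statement on $W=\bigcup W_i$.} The kernel of
$$
\Sym V\longrightarrow\bigoplus_{j\geq0}\cA_j/t\cA_j
$$
is the homogeneous ideal of $W$. We claim that it is enough to prove that $W=\bbP^d$ in case $(a)$, and that $W$ is a hypersurface of degree at least two in case $(b)$.

Consider case $(b)$. Let $q\in\Sym^2\cA_1$ be an equation of $Z_K$ which is not divisible by $t$. Its reduction vanishes on $W$, so it generates the ideal of $W$. The map
$$
(\Sym\cA_1)/(q)\longrightarrow\bigoplus_{j\geq0}\cA_j
$$
is therefore injective modulo $t$. In each degree it is a map between free $R$-modules of the same rank, hence an isomorphism. As $D$ is ample, $\cZ$ is the quadric $\{q=0\}$ and $\cO(D)=\cO(1)$. Case $(a)$ is the same, with no equation.

\vspace{.2cm}
\noindent
\emph{Step 3: case $(a)$.} By Hensel's lemma, two distinct smooth points of $Z_0$ lift to points of $\bbP^d(K)$. The line through the lifts specializes to a cycle of degree one with rational components, which must be integral. Thus $Z_0$ is irreducible, and by \eqref{eq:degree} two general points of $W$ lie on a line contained in $W$. So $W$ is linear. It is nondegenerate by \eqref{eq:Vi}, hence $W=\bbP^d$.

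\vspace{.2cm}
\noindent
\emph{Step 4: case $(b)$.} Let $z_1,z_2,z_3$ be smooth points of $Z_0$. The lifts of each of them form a Zariski dense subset of $Z_K$. We may therefore choose lifts which span a plane not contained in $Z_K$. This plane cuts out a conic. Its specialization is a connected cycle $\Gamma$ with rational components, such that
$$
z_1,z_2,z_3\in\Gamma,\qquad L\cdot\Gamma=2.
$$
By the hypothesis, either $\Gamma$ is integral, or $\Gamma=\Gamma_1+\Gamma_2$ for two integral curves of degree one, possibly equal.

\vspace{.2cm}
$\bullet$ Suppose that $Z_0$ is irreducible. Then $W$ spans $\bbP^{d+1}$ and has dimension at most $d$, so it is not linear. Choose the $z_i$ general. The points $w_i=\varphi(z_i)$ are then distinct, and none of the three lines joining them is contained in $W$. If $\Gamma$ were not integral, two of the $z_i$ would lie on a curve of degree one, and by \eqref{eq:degree} its image would be such a line. Hence $\Gamma$ is integral, and $\varphi$ maps it onto an integral conic through $w_1,w_2,w_3$.

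We conclude with a classical projection argument; see \cite{PR} for general results of this type. Let $W'\subset\bbP^d$ be the projection of $W$ from $w_1$. The conics above project to lines, so two general points of $W'$ lie on a line contained in $W'$. Thus $W'$ is linear. It is nondegenerate, so $W'=\bbP^d$. Consequently $\dim W=d$, and $W$ is a nonlinear hypersurface.

\vspace{.2cm}
$\bullet$ Suppose that $Z_0$ is reducible. A smooth point of $Z_0$ lies on only one component, and $\Gamma$ has at most two components. Hence $m=2$. Take general points $z_1\in Z_1$ and $z_2,z_3\in Z_2$. Then $\Gamma=\Gamma_1+\Gamma_2$ with $\Gamma_i\subset Z_i$. The curve $\Gamma_2$ has degree one and contains $z_2$ and $z_3$. It meets $Z_1$ because $\Gamma$ is connected.

We claim that $\dim V_1\leq1$. Otherwise $\varphi_{V_1}$ is nonconstant on $Z_2$, by \eqref{eq:Vi}, so it takes distinct values at $z_2$ and $z_3$. But its base locus contains $Z_1$. The strict inequality in \eqref{eq:degree} then shows that it is constant on $\Gamma_2$, a contradiction. By symmetry we also have $\dim V_2\leq1$.

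The span of $W_2$ therefore has dimension at least $d$. The curves $\Gamma_2$ and \eqref{eq:degree} show that $W_2$ is linear. As $\dim W_2\leq d$, it is a hyperplane. The same holds for $W_1$, and the two hyperplanes are distinct by \eqref{eq:Vi}. So $W$ is a hypersurface of degree two.
\end{proof}

A limit of this kind maps finitely to a fibre of $f$, but the map need not be birational. To control its degree, we first look at automorphisms.

\begin{lemma}[Reflections]
\label{lem:reflection}
Let $Q\subset\bbP^{d+1}$ be a reduced complex quadric, and let $\sigma$ be a projective transformation of prime order $p$ which preserves $Q$. Assume that $d\geq2$ or $p=2$, and that $\sigma$ acts trivially on every $\sigma$-invariant line contained in $Q$. Then in suitable coordinates
$$
Q=\{w^2=q(x_0,\dots,x_d)\},\qquad\sigma(x,w)=(x,-w).
$$
\end{lemma}

\begin{proof}
Lift $\sigma$ to a diagonalizable linear map of $\C^{d+2}$, with eigenspaces $E_\lambda$. It multiplies the bilinear form $b$ of $Q$ by a scalar $\chi$, so $b(E_\lambda,E_\mu)=0$ unless $\lambda\mu=\chi$. Call $\lambda$ \emph{isotropic} if $E_\lambda$ contains a nonzero isotropic vector. A nonisotropic eigenvalue is simple and satisfies $\lambda^2=\chi$.

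If there are two nonisotropic eigenvalues, their ratio is $-1$. Then $p=2$ and there is no other eigenvalue, which is impossible as $d+2\geq3$. So at most one eigenvalue is nonisotropic.

Suppose that $\lambda\neq\mu$ are both isotropic. For nonzero isotropic vectors $u\in E_\lambda$ and $v\in E_\mu$ we have $b(u,v)\neq0$, since otherwise they span an invariant line of $Q$ on which $\sigma$ acts nontrivially. Hence $\lambda\mu=\chi$, which also excludes a third isotropic eigenvalue. Moreover $\lambda^2\neq\chi\neq\mu^2$, so $E_\lambda$ and $E_\mu$ are totally isotropic. As $b(u,v)$ never vanishes, both have dimension one. It follows that $d=1$ and that there are three eigenvalues, so $p>2$. This is excluded.

Thus there is one isotropic eigenvalue $\lambda$, of multiplicity $d+1$, and one nonisotropic eigenvalue $\mu$. The two eigenspaces are orthogonal, so $Q$ has an equation $w^2=q(x)$. Since $Q$ is reduced, $q\neq0$. This gives $\lambda^2=\chi=\mu^2$, hence $\lambda=-\mu$.
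\end{proof}

The smooth finite images of projective spaces and of smooth quadrics were determined in \cite{La} and \cite{PS}. In our situation the image is only normal, and the bound on the degrees of rational curves replaces smoothness.

\begin{proposition}
\label{prop:image}
Let $g:G\to F$ be a finite surjective morphism onto a normal projective variety of dimension $d$. Let $L$ be an ample $\mathbf Q$-divisor on $F$ with $g^*L\equiv\cO(1)$.
\begin{enumerate}
\item[$(a)$] If $G=\bbP^d$ and $L\cdot\Gamma>\frac12$ for every rational curve $\Gamma\subset F$, then $g$ is an isomorphism.
\item[$(b)$] If $G$ is an integral quadric and $L\cdot\Gamma\geq1$ for every rational curve $\Gamma\subset F$, then either $g$ is an isomorphism, or $F\simeq\bbP^d$ and $\deg g=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases, every line of $G$ maps birationally onto a curve of degree one. In case $(a)$, Corollary \ref{cor:CMSB} gives $F\simeq\bbP^d$ and $L^d=1$, so $\deg g=1$.

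Consider case $(b)$. It is clear for $d=1$, where $L\cdot F=2/\deg g$, so assume $d\geq2$. Put
$$
F^\circ=F_{\mathrm{reg}}\setminus g(G_{\mathrm{sing}}),\qquad G^\circ=g^{-1}(F^\circ).
$$
These open sets are smooth, and their complements have codimension at least two.

\vspace{.2cm}
$\bullet$ Suppose that $G^\circ\to F^\circ$ is étale. The smooth locus of $G$ is a vector bundle over a smooth quadric of positive dimension, so $G^\circ$ is simply connected. The cover is therefore Galois. Its group acts on $G$ and preserves $\cO(1)$, so it acts linearly. If the group is nontrivial, it contains an element $\sigma$ of prime order. Since $g$ is birational on each line, Lemma \ref{lem:reflection} applies, and $\sigma$ fixes a divisor pointwise. This contradicts the freeness of the action on $G^\circ$. Hence $g$ is an isomorphism.

\vspace{.2cm}
$\bullet$ Suppose that $G^\circ\to F^\circ$ has a nonzero ramification divisor $E$. We show that the closed set $\Sigma$ of Corollary \ref{cor:CMSB} is all of $F\times F$. Assume the contrary, and choose three general points of $G$. Their images are distinct, and no two of them form a pair in $\Sigma$. The three points span a general plane, which cuts out a smooth conic $C\subset G^\circ$. This conic meets $E$ and is not contained in it, so
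$$
g^*(-K_F)\cdot C=-K_G\cdot C+E\cdot C\geq2d+1.
$$
The map $g|_C$ is birational onto its image, for otherwise $g(C)$ would be a rational curve of degree one through the three image points. By Lemma \ref{lem:bb}, the curve $g(C)$ degenerates to a nonintegral cycle of degree two through these points. This cycle is a sum of two rational curves of degree one. One of them contains two of the points, a contradiction.

Corollary \ref{cor:CMSB} now gives $F\simeq\bbP^d$ and $L^d=1$. Therefore $\deg g=2$.
\end{proof}

\section{Main theorems}

\subsection{The case of a normal total space}

We place ourselves in Setup \ref{setup} and fix a closed embedding $X\subset\bbP^N\times Y$. Let $Y_1\subset Y$ be a dense open set over which $f$ is flat and the polarized geometric fibres are as in (P), respectively (Q). These fibres are branchvarieties without automorphisms, so they define an immersion $Y_1\to\mathfrak B\times Y$.

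Let $\cY$ be the closure of its image, with the reduced structure. By Theorem \ref{thm:AK}, the morphism $\cY\to Y$ is proper. It is an isomorphism over $Y_1$. The universal family $\cZ\to\cY$ is reduced, and its part over $Y_1$ is dense. We thus have a commutative diagram
\begin{center}
\begin{tikzcd}
\cZ \arrow[rr,"g"] \arrow[d] & & X \arrow[d,"f"] \\
\cY \arrow[rr] & & Y
\end{tikzcd}
\end{center}
in which $\cZ\to X\times_Y\cY$ is finite. For a complex point $b$ of $\cY$, we denote by $g_b:Z_b\to X$ the corresponding branchvariety.

The proof of Theorem \ref{thm:normal} is divided into Lemmas \ref{lem:fibres}, \ref{lem:reduced} and \ref{lem:model}.

\begin{lemma}
\label{lem:fibres}
Let $b$ be a complex point of $\cY$.
\begin{enumerate}
\item[$\bullet$] In case \textup{(P)}, we have $Z_b\simeq\bbP^d$, and $g_b$ is birational onto its image.
\item[$\bullet$] In case \textup{(Q)}, the scheme $Z_b$ is a reduced quadric, and $(g_b)_*[Z_b]$ has one of the forms listed in Theorem \ref{thm:normal}$(i)$. The stabilizer of $b$ has order at most two. If it is nontrivial, it acts on $Z_b$ as in Lemma \ref{lem:reflection}.
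\end{enumerate}
If $b$ lies over $y\in Y_\eq$, then $(g_b)_*[Z_b]=[X_y]$.
\end{lemma}

\begin{proof}
Choose a morphism $\operatorname{Spec}\C[[t]]\to\cY$ which sends the closed point to $b$ and the generic point into $Y_1$. After a finite base change, the generic fibre of the pullback of $\cZ$ is a projective space, or a quadric in a projective space. The pullback of $L$ is ample. Since $g_b$ is finite, the lower bound on the degrees of rational curves holds on $Z_b$. By Proposition \ref{prop:dvr}, the scheme $Z_b$ is $\bbP^d$ or a reduced quadric, and $g_b^*L\equiv\cO(1)$. If $y\in Y_\eq$, the cycles $(g_b)_*[Z_b]$ and $[X_y]$ are both the limit of the generic fibre along this arc, so they are equal.

Now apply Proposition \ref{prop:image} to each component of $Z_b$ and the normalization of its image. A linear component maps birationally. An integral quadric maps either birationally, or with degree two onto a variety normalized by $\bbP^d$. This gives the list of cycles.

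The stabilizer of $b$ is the group of automorphisms of $Z_b$ over $X$. By the above, it has order at most two. It preserves $\cO(1)$, so it acts linearly. Since $g_b$ is birational on each line, Lemma \ref{lem:reflection} applies.
\end{proof}

\begin{lemma}
\label{lem:reduced}
Let $Y^\circ\subset Y_\eq$ be the open set where $[X_y]$ is reduced. Over $Y^\circ$, the morphisms $\cY\to Y$ and $\cZ\to X$ are isomorphisms. In particular, $f$ is a quadric bundle over $Y^\circ$ in case \textup{(Q)}, and a $\bbP^d$-bundle over $Y^\circ=Y_\eq$ in case \textup{(P)}.
\end{lemma}

\begin{proof}
Let $b$ lie over $y\in Y^\circ$. Then $g_b$ is birational onto $(X_y)_{\mathrm{red}}$, so the stabilizer of $b$ is trivial. We claim that only finitely many points $b$ lie over $y$.

If $[X_y]$ is integral, then $g_b$ is its normalization, and $b$ is unique. Otherwise $[X_y]=F_1+F_2$, with normalizations $\nu_i:\bbP^d\to F_i$. The quadric $Z_b$ is obtained by gluing these two projective spaces along hyperplanes $H_1$ and $H_2$, by an isomorphism $\iota:H_1\to H_2$ such that $\nu_2\circ\iota=\nu_1|_{H_1}$. Each $H_i$ is a component of $\nu_i^{-1}(F_1\cap F_2)$, so there are finitely many choices for it. Two choices of $\iota$ differ by an automorphism of $H_1$ over $F_1$. These automorphisms form a finite group, since $\nu_1|_{H_1}$ is finite. The claim follows.

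Over $Y^\circ$, the morphism $\cY\to Y$ is therefore representable, finite and birational. It is an isomorphism because $Y$ is normal. Then $\cZ\to X$ is finite and birational over $Y^\circ$, and it is an isomorphism because $X$ is normal. So $f$ is flat over $Y^\circ$, with the fibres described in Lemma \ref{lem:fibres}.
\end{proof}

\begin{lemma}
\label{lem:model}
There is a projective birational morphism $Y'\to Y$, with $Y'$ smooth, such that the normalization $X'$ of the main component of $X\times_YY'$ is a $\bbP^d$-bundle over $Y'$ in case \textup{(P)}, and a quadric bundle in case \textup{(Q)}.
\end{lemma}

\begin{proof}
Let $\overline Y$ be the coarse space of $\cY$. By Chow's lemma and resolution of singularities, there is a smooth variety $Y'$, projective and birational over $Y$, which dominates $\overline Y$. We may arrange that the complement of a simple normal crossing divisor $B\subset Y'$ maps isomorphically to an open subset of $Y_1$.

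Fix $y'\in Y'$ and replace $Y'$ by its strict henselization at $y'$. Let $b$ be the corresponding point of $\cY$, and let $G$ be its stabilizer. Étale locally on $\overline Y$ we can write $\cY=[T/G]$ and $\overline Y=T/G$ \cite[Lemma 2.2.3]{AV}. Pulling back $T$ gives a $G$-torsor over $Y'\setminus B$. Let $T'$ be the normalization of $Y'$ in this torsor, and let $\cZ'\to T'$ be the pullback of $\cZ$.

The scheme $\cZ'$ is normal, since it is flat over a normal base, with reduced Cohen--Macaulay fibres and normal generic fibres. The quotient $\cZ'/G$ is finite and birational over the main component of $X\times_YY'$. Hence
$$
X'=\cZ'/G.
$$
If $T'\to Y'$ is étale, the result follows from Lemma \ref{lem:fibres}. This includes case (P).

Otherwise $G$ has order two and
$$
T'=\{s^2=t_1\cdots t_j\},
$$
where the $t_i$ are equations of some components of $B$, and $G$ acts by $s\mapsto-s$. The line bundle $\cO(1)$ of $Z_b$ extends uniquely to $\cZ'$, so its class is $G$-invariant. It admits a linearization. Indeed, the obstruction lies in $H^2(G,\cO(T')^\times)$, and this group equals $H^2(G,\C^\times)=0$ because the units congruent to $1$ form a uniquely divisible group.

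Choose the linearization so that the coordinates $x_0,\dots,x_d$ of Lemma \ref{lem:reflection} are invariant and $w$ is anti-invariant. By averaging, they lift to sections over $\cZ'$ with the same property. In the equation of $\cZ'$, the coefficient of $w^2$ is a unit. Once it is normalized to $1$, the equation is invariant. Completing the square, we obtain
$$
\cZ'=\{w^2=q(x)\}\subset\bbP^{d+1}\times T',
$$
where the coefficients of $q$ are functions on $Y'$. The invariants of the homogeneous coordinate ring are generated over $\cO(Y')$ by the $x_i$ and $v=sw$. Therefore
$$
X'=\{v^2=t_1\cdots t_j\,q(x)\}\subset\bbP^{d+1}\times Y',
$$
which is a flat family of quadrics.
\end{proof}

\subsection{The case of a smooth total space}

Let $f:X\to Y$ be as in Theorem \ref{thm:main}. By Theorem \ref{thm:absolute}, its general fibre is $\bbP^d$ or a smooth quadric, and so is its geometric generic fibre. When $d=1$ we regard it as a conic.

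If the general fibre is $\bbP^d$ with $d\geq2$, put $L=-\frac1{d+1}K_X$. Every contracted rational curve has degree at least $\frac d{d+1}>\frac12$, so we are in case (P). By Theorem \ref{thm:normal}, the morphism $X_\eq\to Y_\eq$ is a $\bbP^d$-bundle. Its base is smooth because $X$ is.

If the general fibre is a quadric, put $L=-\frac1dK_X$. Then we are in case (Q). In both cases, the second assertion of Theorem \ref{thm:main} is Lemma \ref{lem:model}.

It remains to treat case (Q) along the closed set
$$
N=Y_\eq\setminus Y^\circ
$$
of double fibres. We do this in Lemmas \ref{lem:base}, \ref{lem:codim} and \ref{lem:double}. From now on we replace $Y$ by $Y_\eq$.

\begin{lemma}
\label{lem:base}
The variety $Y$ is smooth.
\end{lemma}

\begin{proof}
Over $Y^\circ$ the morphism $f$ is flat, so $Y^\circ$ is smooth. Let $y\in N$ and write $[X_y]=2F$. Choose a smooth point $x\in F$, and a smooth locally closed subvariety $S\subset X$ of dimension $\dim Y$ which meets $F$ transversally at $x$. After passing to an étale neighbourhood of $y$ and shrinking $S$, we may assume that $S\to Y$ is finite and that $x$ is the only point over $y$. The degree of $S\to Y$ is the local intersection number of $S$ with $[X_y]$, which is two. So $Y=S/\tau$ for an involution $\tau$ fixing $x$.

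If the fixed locus of $\tau$ has codimension one at $x$, then $Y$ is smooth at $y$. Suppose that it has larger codimension. After shrinking, $S\to Y$ is étale in codimension one. Let $\widetilde X$ be the normalization of $X\times_YS$. Since $f$ is equidimensional, the double cover $\pi:\widetilde X\to X$ is étale in codimension one. It is étale by purity of the branch locus.

The equidimensional fibration $\widetilde X\to S$ satisfies (Q). Its fibre over $x$ is supported on $\pi^{-1}(F)$, and
$$
\pi_*[\widetilde X_x]=[X_y]=2F=\pi_*[\pi^{-1}(F)].
$$
Thus the cycle $[\widetilde X_x]$ is reduced. By Lemma \ref{lem:reduced}, the reduced scheme $\pi^{-1}(F)$ is a quadric. As it is an étale double cover of $F$, we get
$$
1=\chi(\cO_{\pi^{-1}(F)})=2\chi(\cO_F),
$$
a contradiction.
\end{proof}

\begin{lemma}
\label{lem:codim}
The set $N$ has codimension at least two in $Y$.
\end{lemma}

\begin{proof}
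Otherwise a general complete intersection curve $C\subset Y$ meets $N$. By Bertini's theorem, $f^{-1}(C)$ is smooth. By Tsen's theorem, the field $\C(C)$ is $C_1$ and has trivial Brauer group. So the generic fibre of $f^{-1}(C)\to C$ is a quadric in $\bbP^{d+1}_{\C(C)}$, and it has a rational point. The resulting section has intersection number one with every fibre. On a smooth variety this is impossible for a fibre of the form $2F$.
\end{proof}

\begin{lemma}
\label{lem:double}
The morphism $f$ is a quadric bundle near every point of $N$.
\end{lemma}

\begin{proof}
On the fibres over $Y^\circ$, the line bundle $\cO(1)$ is determined by the relation $\cO(d)\simeq\cO(-K_X)$. The ambient projective spaces therefore glue to a Severi--Brauer scheme over $Y^\circ$. By Lemmas \ref{lem:base} and \ref{lem:codim} and purity of the Brauer group \cite{Gr}, its class extends to $Y$. Replacing $Y$ by an étale neighbourhood of the given point, we may assume that this class is trivial.

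We obtain a line bundle on $f^{-1}(Y^\circ)$ which is $\cO(1)$ on the fibres. It extends to a line bundle $H$ on the smooth variety $X$. Over $Y^\circ$, the line bundle $K_X+dH$ is a pullback from the base. Since $Y$ is smooth and $f^{-1}(N)$ has codimension at least two, it is a pullback from $Y$ everywhere. In particular $H$ is $f$-ample.

The morphism $f$ is flat, being equidimensional between smooth varieties. Relative Kodaira vanishing gives $R^if_*H=0$ for $i>0$, so $f_*H$ is locally free of rank $d+2$. By Theorem \ref{thm:AW}, the line bundle $H$ defines a finite morphism
$$
X\longrightarrow\bbP_Y(f_*H).
$$
Its image $\mathcal Q$ is a divisor which contains no fibre of $\bbP_Y(f_*H)\to Y$, and it coincides with $X$ over $Y^\circ$. Hence $\mathcal Q$ is a flat family of quadrics, and it is regular in codimension one. As a hypersurface in a smooth variety, it is then normal. The finite birational morphism $X\to\mathcal Q$ is therefore an isomorphism.
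\end{proof}

This completes the proof of Theorem \ref{thm:main}. When the general fibre is known to be a quadric, the hypothesis on the length can be weakened:

\begin{corollary}
\label{cor:half}
Let $f:X\to Y$ be an equidimensional elementary Mori contraction of a smooth projective variety, whose general fibre is a quadric of dimension $d\geq2$. Then $l(f)\in\{\frac d2,d\}$, and $f$ is a quadric bundle if and only if $l(f)>\frac d2$.
\end{corollary}

\begin{proof}
The generic fibre is a divisor in a Severi--Brauer variety. Its normal bundle extends to a line bundle $M$ on $X$, of degree two on the lines. Since $f$ is elementary, every contracted curve satisfies
$$
-K_X\cdot\Gamma=\tfrac d2\,M\cdot\Gamma.
$$
So $l(f)\in\{\frac d2,d\}$. If $l(f)=d$, Theorem \ref{thm:main} applies. Conversely, on the fibres of a quadric bundle we have $\cO(-K_X)\simeq\cO(d)$, so $l(f)\geq d$.
\end{proof}

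\section{Examples}

The first example shows that the line bundle assumed in \cite{ABW} need not exist under the hypotheses of Theorem \ref{thm:main}.

\begin{example}
Let $d\geq2$ be even and let $Y$ be an Enriques surface. Its nonzero Brauer class has order two and is represented by an Azumaya algebra of degree two. Passing to a matrix algebra, we get a Severi--Brauer scheme $\pi:P\to Y$ of relative dimension $d+1$ with this class. On $P$ there is a line bundle of degree two on the lines of the fibres, but none of degree one.

Twist the former by the pullback of a sufficiently ample line bundle, and let $X\subset P$ be a general divisor in the resulting linear system. Then $X$ is smooth, and $X\to Y$ is a quadric bundle. The Lefschetz theorem gives $\operatorname{Pic}X\simeq\operatorname{Pic}P$. So $X\to Y$ is an elementary Mori contraction of length $d$, and no line bundle on $X$ has degree one on its lines.

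The same construction over $Y\times\bbP^k$, for $k$ large, produces in addition reducible fibres, double fibres, and fibres isomorphic to $\bbP^{d+1}$. Thus all the cycles of Theorem \ref{thm:normal}$(i)$ occur on smooth varieties, and the restriction to $Y_\eq$ is necessary.
\end{example}

When $X$ is singular, the morphism $f$ need not be flat at a double fibre.

\begin{example}
Let $Q=\{w^2=q(x_0,\dots,x_d)\}$ be a smooth quadric. Let $X$ be the quotient of $Q\times\C^2$ by the involution which changes the signs of $w$ and of both coordinates of $\C^2$, and put $Y=\C^2/\{\pm1\}$. The coordinates $x_i$ define a double cover $X\to\bbP^d\times Y$. Let $L$ be the pullback of $\cO(1)$.

The fibration $X\to Y$ is equidimensional and satisfies (Q). Its fibre over the singular point is the cycle $2\bbP^d$. The anti-invariant part of the direct image of $\cO_X$ on $\bbP^d\times Y$ is $\cO(-1)\boxtimes M$, where $M$ is the module of odd functions on $\C^2$. As $M$ is not locally free on $Y$, the morphism $X\to Y$ is not flat.
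\end{example}

Lastly, the bound $L\cdot\Gamma\geq1$ in (Q) cannot be replaced by $L\cdot\Gamma\geq\frac12$, even for smooth $X$.

\begin{example}
Let $Q$ be a smooth quadric of dimension $d=2e$, with hyperplane class $H$, and let $\Lambda\simeq\bbP^e$ be a linear subspace of $Q$. Let $X$ be the blow-up of $Q\times\C$ along $\Lambda\times\{0\}$, with exceptional divisor $E$. The divisor $2H-E$ is ample over $\C$, and $-K_X=e(2H-E)$. Thus
$$
L=-\tfrac1dK_X=H-\tfrac12E
$$
has degree at least $\frac12$ on every contracted curve. The fibre over $0$ is reduced with two components. One of them is the blow-up of $Q$ along $\Lambda$, which is not a projective space, so this fibre is not a quadric.
\end{example}

\end{document}
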